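\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Main}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\de}{\partial}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\D}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\f}{\mathsf f}
\newcommand{\da}{\mathsf d}

\begin{document}

\title{A Short Proof of Koszulness for Inner Products over Cyclic Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Longoni and Tradler that the colored operad $\widehat{\cO}$ of modules with invariant inner products is Koszul for every cyclic quadratic Koszul operad $\cO$. One block of the cobar differential is a triangular matrix with invertible diagonal. Cancelling this block reduces the complex of inner product trees to the ordinary cobar complex. The reduction is valid for cyclic operads which are neither quadratic nor Koszul.
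\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{LT}, Longoni and Tradler attached to a cyclic operad $\cO$, in the sense of \cite{GeK}, a colored operad $\widehat{\cO}$. It governs an $\cO$-algebra together with a module and an invariant inner product on that module. Their main result \cite[Theorem 9]{LT} resolves $\widehat{\cO}$ by a cobar dual, and thereby extends the homotopy inner products of \cite{Tr} beyond the associative case. The purpose of this note is to give a simpler proof of that result.

\begin{Main}
Let $\cO$ be a cyclic quadratic Koszul operad. Then $\widehat{\cO}$ is quadratic and Koszul, and it has a resolution $\widehat{\cO}_\infty\to\widehat{\cO}$ whose components are quasi-isomorphisms
$\D(\widehat{\cO^!})(\vec X;x)\to\widehat{\cO}(\vec X;x)$, for all colors $\vec X$ and $x$.
\end{Main}

Here $\widehat{\cO}_\infty$ is $\D(\widehat{\cO^!})$, with a sign inserted in the action of the permutations which interchange the two module inputs. This sign is not displayed in \cite{LT}. It is forced by equivariance, and it alters none of the complexes or compositions; see definition \ref{twist}.

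The proof in \cite{LT}, the only one we know for general $\cO$, has two parts. The homology in degree zero is computed from a presentation of $\widehat{\cO}$. The remaining homology is removed by an induction on the degree of one branch of a tree, which uses the Koszulness of $\cO$ at every step, and whose initial case is left to the reader. We replace both parts by proposition \ref{split}: for a cyclic operad $\cP$, the complex of inner product trees with $n$ leaves is the direct sum of $\D(\cP)(n-1)$ and the cone of an isomorphism. This treats all degrees at once and involves no generators, relations or exactness hypothesis. The Koszulness of $\cO$ is applied only afterwards, and the fact that $\widehat{\cO}$ is quadratic comes out as a consequence.

The division of trees according to whether the root is binary is taken from \cite{LT}, as is the idea of moving algebra inputs from one module input toward the other. Cancelling an invertible block of a differential is the basic step of algebraic Morse theory, see \cite{Sk}. Our block is modeled on the familiar resolution $0\to TV\otimes V\otimes TV\to TV\otimes TV\to TV\to 0$ of a tensor algebra. Among related results, Markl \cite{M} proved a Koszulness theorem for the one-colored module associated to a cyclic operad, and Poirier and Tradler \cite{PT} deduced the Koszulness of a dioperad of associative algebras with co-inner products from the contractibility of certain cell complexes. Cyclic operads are compared with operadic modules, which are governed by trees with a distinguished vertex, in \cite{W} and \cite{ACP}. None of these results is used below.

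Section \ref{example} shows the cancellation in a small example. Section \ref{operad} recalls the operad $\widehat{\cO}$, and section \ref{koszul} contains the proof.

\section{The pentagon for $\widehat{\mathcal Assoc}_\infty$}\label{example}

It may help to see the argument first for the associative operad. Take module elements $m,m'$ and algebra elements $a,b$. The planar inner product trees on $m,a,b,m'$ are the cells of a pentagon, whose $2$-cell is $\langle m,a,b,m'\rangle$. Match each cell having more than one comma with the face obtained by multiplying together everything after the first comma:
\begin{align*}
\langle m,a,b,m'\rangle&\longmapsto\langle m,abm'\rangle, &
\langle m,a,bm'\rangle&\longmapsto\langle m,a(bm')\rangle,\\
\langle m,ab,m'\rangle&\longmapsto\langle m,(ab)m'\rangle, &
\langle ma,b,m'\rangle&\longmapsto\langle ma,bm'\rangle.
\end{align*}
Collapsing these four pairs leaves the edge $\langle mab,m'\rangle$ and its endpoints $\langle (ma)b,m'\rangle$ and $\langle m(ab),m'\rangle$. This is the associahedron on $m,a,b$, inserted into $\langle\,\cdot\,,m'\rangle$. We will see that the same matching works for every cyclic operad.

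\section{The colored operad $\widehat{\cO}$}\label{operad}

In this section we recall the objects which appear in the theorem. We work over a field $k$; the assumption of characteristic $0$ made in \cite{LT} will play no role. One-colored operads have $\cP(0)=0$ and $\cP(1)=k$. As in \cite{GK}, all spaces of operations are finite dimensional.

An operad $\cP$ is \emph{cyclic} if the $S_n$-action on $\cP(n)$ is extended to $S_{n+1}$, compatibly with units and compositions \cite{GeK}. An element of $\cP(n)$ then has $n+1$ legs on an equal footing, the output being leg $n+1$. Elements may be glued along any legs, and the result of gluing along an unrooted tree does not depend on the order of the gluings. We write $\tau_{n+1}\in S_{n+1}$ for the cyclic rotation. The unit satisfies $\tau_2(1)=1$.

\begin{Def}[\cite{LT}]\label{hat}
There are three colors: $\f$ (``full'', for the algebra), $\da$ (``dashed'', for the module), and $\varnothing$ (``no output''), which never occurs as an input. For a cyclic operad $\cP$ and a sequence $\vec X$ of $n$ input colors, set
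\[
\widehat{\cP}(\vec X;x):=
\begin{cases}
\cP(n)&\text{if $x=\f$ and $\vec X$ has no dashed entry,}\\
\cP(n)&\text{if $x=\da$ and $\vec X$ has exactly one dashed entry,}\\
\cP(n-1)&\text{if $x=\varnothing$ and $\vec X$ has exactly two dashed entries.}
\end{cases}
\]
We call these types $(\vec X;x)$ \emph{admissible}. All other components are zero. In the third case, all $n$ legs of an element of $\cP(n-1)$ count as inputs. Permuting and gluing legs in $\cP$ makes $\widehat{\cP}$ a colored operad.
\end{Def}

The only compositions without output that we will compute are those with the inner product $1\in\widehat{\cP}(\da,\da;\varnothing)=\cP(1)$. For $\beta\in\cP(m)$ with dashed output, they are
\begin{equation}\label{unit}
1\circ_1\beta=\beta,\qquad 1\circ_2\beta=\tau_{m+1}(\beta).
\end{equation}

\begin{Def}
For an $S_n$-module $V$, let $V^\vee:=V^*\otimes sgn_n$. A (colored) operad is \emph{quadratic} if it has the form $\cQ=\cF(E)/(R)$, where $\cF(E)$ is free on binary generators $E$ and the relations $R$ have three inputs. Its \emph{quadratic dual} is $\cQ^!:=\cF(E^\vee)/(R^\perp)$, see \cite[(2.1.9)]{GK}.

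A one-colored operad $\cO=\cF(E)/(R)$ is \emph{cyclic quadratic} if $R$ is $S_4$-invariant, where $S_3$ acts on $E$ through $sgn:S_3\to S_2$. Such an operad is cyclic \cite[(3.2)]{GeK}, and $\tau_3$ acts as the identity on $\cO(2)=E$.
\end{Def}

The notation $\widehat{\cO^!}$ presupposes the standard fact that $\cO^!$ is again cyclic quadratic, with $\cO^{!!}=\cO$.\footnote{The space $\cF(E)(3)$ is spanned by unrooted trees with a vertex $\alpha\in E$ carrying legs $(i,j)$ and a vertex $\beta\in E$ carrying legs $(l,m)$, where $\{i,j,l,m\}=\{1,2,3,4\}$. Up to an overall sign, the pairing with the same tree decorated by $\alpha',\beta'\in E^\vee$ is $sgn(i,j,l,m)\,\alpha'(\alpha)\beta'(\beta)$, and different trees are orthogonal. So $S_4$ preserves the pairing up to the sign character, and $R^\perp$ is invariant along with $R$.}

\section{Koszulness of $\widehat{\cO}$ by cancellation}\label{koszul}

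We begin by fixing conventions for the cobar dual of \cite[(3.2.12)]{GK}. Trees are rooted and non-planar, with numbered leaves and colored edges, and every vertex has at least two inputs. The \emph{root} is the lowest vertex.

\begin{Def}\label{cobar}
Let $\cQ$ be a (colored) operad. For a tree $T$, let $\cQ(T)$ be the tensor product of the spaces of operations at its vertices. Let $\Det(T)$ be the top exterior power of the space spanned by its leaves $l_1,\dots,l_n$ and its internal edges. The \emph{cobar dual} of $\cQ$ is
\[
\D(\cQ)(\vec X;x):=\bigoplus_{T\text{ of type }(\vec X;x)}\cQ(T)^*\otimes\Det(T),
\]
where a vertex with $m$ inputs contributes $2-m$ to the degree. The differential $\de$ has a component from $T$ to $T'$ whenever $T$ arises from $T'$ by contracting an internal edge $e$. This component is the transpose of the composition $\cQ(T')\to\cQ(T)$, tensored with $e\wedge-$. Composition in $\D(\cQ)$ grafts trees and takes the wedge product of their determinants.
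\end{Def}

Write $\cQ_m$ for the operations with $m$ inputs. Then $\D(\cQ)$ is the free graded operad on the spaces $\cQ_m^\vee$, $m\geq2$, and $\de$ is a derivation. Its degree zero part is $\cF(\cQ_2^\vee)$. The boundaries there form the ideal generated by $\de(\cQ_3^\vee)$, which is the orthogonal complement of the kernel of $\cF(\cQ_2)_3\to\cQ_3$. Hence, as in \cite[(4.1.2)]{GK},
\begin{equation}\label{H0}
H^0\D(\cQ)\text{ is always quadratic, and it equals $\cQ^!$ if $\cQ$ is quadratic.}
\end{equation}
For quadratic $\cQ$ we thus have a map $\pi:\D(\cQ^!)\to\cQ$ which is an isomorphism on $H^0$. One calls $\cQ$ \emph{Koszul} if $\pi$ is a quasi-isomorphism, that is, if $\D(\cQ^!)$ has no homology in negative degrees.

For a cyclic operad $\cP$, let
\[
\omega:=1^*\otimes(l_1\wedge l_2)\in\D(\widehat{\cP})(\da,\da;\varnothing).
\]
This is a cycle of degree zero. It is antisymmetric, whereas the inner product $1\in\widehat{\cO}(\da,\da;\varnothing)$ is symmetric. This is the reason for the following sign.

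\begin{Def}\label{twist}
Let $\cQ$ be a colored operad which vanishes outside the admissible types. Define $\cQ^-$ to have the same complexes and compositions as $\cQ$, with the action of a permutation on $\cQ(\vec X;\varnothing)$ multiplied by $-1$ whenever it reverses the order of the two dashed inputs. Compositions preserve this order, so $\cQ^-$ is an operad. The two dashed inputs of the root of a tree without output correspond to its two dashed leaves, so $\D(\cQ^-)\cong\D(\cQ)^-$. We set $\widehat{\cO}_\infty:=\D(\widehat{\cO^!})^-$.
\end{Def}

\begin{Thm}\label{main}
Let $\cO$ be a cyclic quadratic Koszul operad. Then $\widehat{\cO}$ is quadratic and Koszul, and it has a resolution $\widehat{\cO}_\infty\to\widehat{\cO}$ whose components are quasi-isomorphisms
$\D(\widehat{\cO^!})(\vec X;x)\to\widehat{\cO}(\vec X;x)$, for all colors $\vec X$ and $x$.
\end{Thm}

Only trees with admissible vertices contribute to $\D(\widehat{\cP})$, and we consider no others. Such a tree is itself of admissible type, and its dashed edges are those lying below a dashed leaf. For an admissible type with $n$ inputs and $x\neq\varnothing$, forgetting the colors therefore identifies
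\begin{equation}\label{output}
\D(\widehat{\cP})(\vec X;x)=\D(\cP)(n).
\end{equation}
The case $x=\varnothing$ is the substance of the theorem, and is settled by the next proposition.

\begin{Prop}\label{split}
Let $\cP$ be any cyclic operad, and let $\vec X=(\da,\f,\dots,\f,\da)$ have length $n\geq2$. Then the chain map
\[
\iota:\D(\cP)(n-1)\longrightarrow C:=\D(\widehat{\cP})(\vec X;\varnothing),\qquad \iota(\varphi):=\omega\circ_1\varphi,
\]
is the inclusion of a direct summand with acyclic complement.
\end{Prop}

\begin{proof}
Define the \emph{height} of a tree to be the number of internal edges between the root and leaf $n$. Let $B_h\subset C$ be the sum over the trees of height $h$ with binary root, and $N_h\subset C$ the sum over those of height $h$ with non-binary root. Put $N:=\bigoplus_h N_h$. As a graded vector space, $C$ is the finite sum
\[
C=B_0\oplus N\oplus(B_1\oplus B_2\oplus\cdots),
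\]
and $\iota$ is an isomorphism onto $B_0$.

Let $T$ be a tree of height $h$ with non-binary root. The branches at the root are a dashed branch $u$ containing leaf $1$, full branches $a_1,\dots,a_s$ with $s\geq1$, and a dashed branch $v$ containing leaf $n$. If a tree with binary root contracts to $T$ along one edge, that edge must be one of the two inputs of its root. So there are exactly two such trees, $T^L$ of height $h$ and $T^R$ of height $h+1$:
\[
\begin{tikzpicture}[scale=.85]
\foreach \x/\y/\z/\t in {0/0/0/T, 4.6/-.7/.7/{T^L}, 9.2/.7/.7/{T^R}}{
 \begin{scope}[xshift=\x cm]
  \draw[dashed] (0,0)--(-1.5,1.5) node[above]{$u$};
  \draw[dashed] (0,0)--(1.5,1.5) node[above]{$v$};
  \draw (\y,\z)--(-.6,1.5) node[above]{$a_1$};
  \draw (\y,\z)--(.6,1.5) node[above]{$a_s$};
  \node at (0,1.75){$\cdots$};
  \fill (0,0) circle (2pt);
  \fill (\y,\z) circle (2pt);
  \node at (0,-.45){$\t$};
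 \end{scope}}
\end{tikzpicture}
\]
Every tree of height $h+1$ with binary root equals $T^R$ for exactly one $T$, found by contracting the first edge from the root toward leaf $n$. By \eqref{unit}, the composition $\widehat{\cP}(T^R)\to\widehat{\cP}(T)$ replaces the two decorations $1\otimes\beta$ at the ends of this edge by $1\circ_2\beta=\tau_{s+2}(\beta)$, and keeps all other decorations. It is therefore invertible. We conclude that the component $N_h\to B_j$ of $\de$ is an isomorphism for $j=h+1$, and is zero for $j\neq h,h+1$.

Thus the map induced by $\de$,
\[
N=N_0\oplus N_1\oplus\cdots\longrightarrow C/(B_0\oplus N)=B_1\oplus B_2\oplus\cdots,
\]
is a triangular matrix with invertible diagonal blocks, and hence is bijective. This says that $\de$ is injective on $N$ and that
\[
C=B_0\oplus(N\oplus\de N).
\]
Both summands are subcomplexes, and the second is acyclic because $\de:N\to\de N$ is an isomorphism.
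\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
For the moment, let $\cO$ be any cyclic quadratic operad. Since $\widehat{\cO}_\infty$ is free as a graded operad, we may define $\widehat\pi:\widehat{\cO}_\infty\to\widehat{\cO}$ on generators. On those with an output, use $\pi:\D(\cO^!)\to\cO$ by way of \eqref{output}. Send $\omega$ to $1$, which is equivariant by definition \ref{twist}. Send the remaining generators, all of negative degree, to zero.

It suffices to check $\widehat\pi\de=0$ on generators of degree $-1$. For those with an output it follows from $\pi\de=0$. Up to a permutation, the others are the elements $\xi\otimes(l_1\wedge l_2\wedge l_3)$ of type $(\da,\f,\da;\varnothing)$, with $\xi\in\cO^!(2)^*=\cO(2)$. Recall that $\tau_3$ is the identity on $\cO^!(2)$ and on $\cO(2)$, and note that
\[
e\wedge l_1\wedge l_2\wedge l_3=(e\wedge l_3)\wedge(l_1\wedge l_2)=-(l_1\wedge e)\wedge(l_2\wedge l_3).
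\]
By \eqref{unit}, the boundary of our generator is therefore $\omega\circ_1\xi-\omega\circ_2\xi$, which $\widehat\pi$ sends to $\xi-\tau_3(\xi)=0$. So $\widehat\pi$ is a map of differential graded operads.

On the admissible components with an output, $\widehat\pi$ equals $\pi$. For those without output we may assume, by equivariance, that $\vec X=(\da,\f,\dots,\f,\da)$. There we have
\[
\widehat\pi(\iota(\varphi))=1\circ_1\pi(\varphi)=\pi(\varphi),
\]
and $\iota$ is a quasi-isomorphism by proposition \ref{split} for $\cP=\cO^!$. Hence $\widehat\pi$ is an isomorphism on $H^i$ whenever $\pi$ is. If $\cO$ is Koszul, this holds for all $i$, and $\widehat\pi$ is the required resolution.

For $i=0$ it holds for every cyclic quadratic $\cO$. Thus $\widehat{\cO}\cong H^0\D(\widehat{\cO^!})^-$, which is quadratic by \eqref{H0}. The same isomorphism with $\cO^!$ in place of $\cO$ gives
\[
(\widehat{\cO})^!=H^0\D(\widehat{\cO})\cong(\widehat{\cO^!})^-,
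\qquad\text{so that}\qquad
\D\big((\widehat{\cO})^!\big)\cong\widehat{\cO}_\infty .
\]
When $\cO$ is Koszul, we have just shown that $\widehat{\cO}_\infty$ has no homology in negative degrees. Therefore $\widehat{\cO}$ is Koszul.
\end{proof}

\end{document}
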